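\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\aut#1{\mathrm{Aut}(#1)}
\def\rmlt#1{\mathrm{RMlt}(#1)}
\def\gen#1{\langle #1\rangle}
\def\F{\mathbb F}
\def\AGL{\mathrm{AGL}}

\begin{document}

\title{Connected quandles as single orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the correspondence of Hulpke, Stanovsk\'y and Vojt\v{e}chovsk\'y between connected quandles and quandle envelopes, by viewing the multiplication table of a connected quandle as the orbit of one column. We also reprove their theorem on transitive groups of degree $2p$, which excludes connected quandles of order $2p$ for primes $p>5$, without the classification of finite simple groups and without computer calculations.
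\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A \emph{quandle} is a set $Q$ with an idempotent binary operation whose \emph{right translations} $R_y:x\mapsto xy$ are automorphisms. It is \emph{connected} if the group
\[
\rmlt Q=\gen{R_y:y\in Q}
\]
is transitive on $Q$. The main theorem of Hulpke, Stanovsk\'y and Vojt\v{e}chovsk\'y \cite[Theorem 5.3]{HSV} says that a connected quandle is determined by this group together with one right translation, and it characterizes the pairs that occur. Questions about connected quandles thereby become questions about transitive groups.

The proof in \cite{HSV} passes through the coset quandles of Galkin and Joyce (see \cite{Joy}). An operation is defined on cosets, the axioms are verified, and the result is carried back to $Q$ by an isomorphism. The most direct earlier proof known to us is that of Vojt\v{e}chovsk\'y and Yang \cite[Section 3.1]{VY}, who treat all racks and credit the representation to Blackburn \cite{Bla}. It avoids cosets, but still checks in turn that a quandle gives an envelope, that an envelope gives a well-defined, distributive and idempotent operation, and that both composites are the identity.

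The hardest application in \cite{HSV} is that no connected quandle has order $2p$ for a prime $p>5$. This was first proved by McCarron \cite{McC}, building on Clauwens \cite{Cla}. In \cite{HSV} it is deduced from a theorem on transitive groups of degree $2p$. Both \cite{McC} and \cite{HSV} use lists of primitive groups that depend on the classification of finite simple groups, and both leave some cases to a computer. For related recent work on conjugacy classes of size $2p^n$, see \cite{BS}.

\subsection{Summary of results}

In Section \ref{Sc:Canonical} we prove the correspondence (Theorem \ref{Th:Canonical}) for sets of any cardinality. The proof uses only the definitions. We identify a quandle with the set of pairs $(y,R_y)$ and observe that, in the connected case, this set is one orbit. Distributivity then needs no calculation, since an orbit is invariant, and the two directions of the correspondence become a single statement. The equivariance of $y\mapsto R_y$ is an old idea, which underlies Joyce's augmented quandles \cite{Joy}. Our point is that it can replace the constructions and verifications above. The isomorphism theorem of \cite{HSV} follows in a few lines (Corollary \ref{Cr:Iso}).

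In Section \ref{Sc:2p} we prove the theorem on groups of degree $2p$ (Theorem \ref{Th:2p}). Here we use the construction in the direction opposite to \cite{HSV}: we attach a quandle to the group and study its left translations. Apart from basic group and character theory, we quote only two classical theorems, of Burnside and of Wielandt. Doubly transitive groups are excluded by a parity theorem of Stein, which we reprove. All other groups are excluded by one five-term identity.

\subsection{Terminology and notation}

We follow the conventions of \cite{HSV}. Permutations act on the right, $S_Q$ is the symmetric group on $Q$, $\rho^\alpha=\alpha^{-1}\rho\alpha$, and $G_x$ is the stabilizer of $x$ in $G$. The \emph{left translations} of a quandle are the mappings $L_x:y\mapsto xy$. The quandle is \emph{latin} if they are all bijective.

Fix $e\in Q$. A \emph{quandle folder} on $Q$ consists of a transitive group $G\le S_Q$ and an element $\zeta\in Z(G_e)$. The folder $(G,\zeta)$ is a \emph{quandle envelope} if $\gen{\zeta^G}=G$.

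\section{The correspondence between quandles and envelopes}\label{Sc:Canonical}

Call a subset of $Q\times S_Q$ a \emph{table} if it contains exactly one pair $(y,R_y)$ over each $y\in Q$. Through $xy=x^{R_y}$, tables are the same thing as binary operations with bijective right translations. Let $S_Q$ act on $Q\times S_Q$ by
\[
(y,\rho)^\alpha=(y^\alpha,\rho^\alpha).
\]
This action just renames the elements of $Q$. So $\alpha$ is an isomorphism from a table $T$ to a table $U$ if and only if $T^\alpha=U$.

\begin{theorem}[{\cite[Theorem 5.3]{HSV}}]\label{Th:Canonical}
Let $Q$ be a set and $e\in Q$. The mapping
\[
\mathcal E:(Q,\cdot)\mapsto(\rmlt{Q,\cdot},R_e)
\]
is a bijection from the connected quandles on $Q$ to the quandle envelopes on $Q$. Its inverse sends $(G,\zeta)$ to the quandle $\mathcal Q(G,\zeta)$ with operation $x\circ y=x^{\zeta^{\widehat y}}$, where $\widehat y\in G$ is any element taking $e$ to $y$.
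\end{theorem}

\begin{proof}
Fix a transitive group $G\le S_Q$. By definition, a quandle with right multiplication group $G$ is a $G$-invariant idempotent table whose second coordinates generate $G$. By transitivity, a $G$-invariant table is the orbit of its unique pair over $e$. So we need only decide for which $\zeta\in S_Q$ the orbit $(e,\zeta)^G$ is such a quandle.
\begin{enumerate}
\item[(a)] The orbit is a table if and only if $G_e$ centralizes $\zeta$. Indeed, by transitivity it suffices to count the pairs over $e$, and these are the $(e,\zeta^\alpha)$ with $\alpha\in G_e$.
\item[(b)] All its pairs $(y,\rho)$ satisfy $y^\rho=y$ if and only if one does, that is, $e^\zeta=e$.
\item[(c)] Its second coordinates generate $G$ if and only if $\gen{\zeta^G}=G$.
\end{enumerate}
Together, these three conditions say exactly that $(G,\zeta)$ is an envelope. Hence $(G,\zeta)\mapsto(e,\zeta)^G$ is inverse to $\mathcal E$. The pair of this orbit over $y$ is $(y,\zeta^{\widehat y})$, which gives the formula.
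\end{proof}

\begin{remark}\label{Rm:Folder}
If $(G,\zeta)$ is only a folder, then $(e,\zeta)^G$ is still an idempotent table, by (a) and (b). The group $G$ acts on it by automorphisms, $R_e=\zeta$, and $R_y\in Z(G_y)$ for every $y$. It is therefore a quandle, which we again denote by $\mathcal Q(G,\zeta)$.
\end{remark}

\begin{corollary}[{\cite[Theorem 5.6]{HSV}}]\label{Cr:Iso}
For envelopes $(G,\zeta)$ and $(K,\xi)$ on $Q$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal Q(G,\zeta)\simeq\mathcal Q(K,\xi)$.
\item[(ii)] $(G^\varphi,\zeta^\varphi)=(K,\xi)$ for some $\varphi\in S_Q$ fixing $e$.
\item[(iii)] Some isomorphism $\psi:G\to K$ takes $G_e$ onto $K_e$ and $\zeta$ to $\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
After composing with an element of $K$, we may assume that an isomorphism in (i) fixes $e$. A permutation $\varphi$ fixing $e$ takes the table $(e,\zeta)^G$ to $(e,\zeta^\varphi)^{G^\varphi}$, so (i) and (ii) are equivalent by Theorem \ref{Th:Canonical}. Given (ii), conjugation by $\varphi$ satisfies (iii). Given (iii), the permutation $\varphi:e^\alpha\mapsto e^{\alpha^\psi}$, for $\alpha\in G$, is well defined, fixes $e$, and induces $\psi$ by conjugation.
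\end{proof}

\section{Transitive groups and connected quandles on $2p$ points}\label{Sc:2p}

\begin{theorem}[{\cite[Theorem 10.1]{HSV}}]\label{Th:2p}
Let $p>5$ be a prime, let $G$ be a transitive group on a set $Q$ of size $2p$, and let $e\in Q$. Then $\gen{Z(G_e)^G}\ne G$.
\end{theorem}

The statement in \cite{HSV} also assumes that $G'$ is transitive; we shall not need this. Theorem \ref{Th:2p} leaves no envelope on $2p$ points, so Theorem \ref{Th:Canonical} yields:

\begin{corollary}[\cite{McC}]
If $p>5$ is a prime, no quandle of order $2p$ is connected.
\end{corollary}

\subsection{Permutation groups of degree $p$ and $2p$}

These are the two results that we quote. Neither depends on the classification of finite simple groups.

\begin{theorem}[Burnside, see {\cite[\S11]{WieBook}}]\label{Th:Burnside}
A transitive group of prime degree $p$ is doubly transitive or is permutation isomorphic to a subgroup of $\AGL_1(p)$ containing the translations.
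\end{theorem}

\begin{theorem}[Wielandt \cite{Wie}, see also {\cite[Chapter V]{WieBook}}]\label{Th:Wielandt}
Let $G$ be a primitive group of degree $2p$, $p$ a prime, that is not doubly transitive. Then $p=2s^2+2s+1$ for an integer $s\ge1$. A point stabilizer has three orbits, of lengths $1$, $s(2s+1)$ and $(s+1)(2s+1)$, and the irreducible constituents of the permutation character have degrees $1$, $p-1$ and $p$.
\end{theorem}

In this situation the two nontrivial suborbits have different lengths, so they are self-paired and define complementary undirected graphs. Both graphs are connected, by primitivity. In either graph, if $k$ is the valency, two adjacent vertices have
\begin{equation}\label{Eq:Lambda}
\lambda=k-s(s+1)-1
\end{equation}
common neighbors. This is standard (cf.\ \cite[Theorem 2.20]{CvL}), and we recall the reason. The adjacency matrix $A$ has eigenvalues $k,a,b$ with the distinct multiplicities $1,p-1,p$, so the eigenvalues are integers. The trace gives $k+(p-1)a+pb=0$, whence $a\equiv k\pmod p$. For the smaller valency, $-k\le a<k<p$ forces $a=k-p=-s-1$ and $b=s$. Passing to the complement interchanges these two values. Finally, all entries of $(A-aI)(A-bI)$ are equal, so $\lambda-a-b=k+ab$.

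\subsection{Two lemmas on quandles}

The first lemma is due to Stein; see \cite[Theorem 1.1]{Ste} for quasigroups with a transitive automorphism group. The proof below uses the familiar relation between the row, column and symbol parities of a latin square.

\begin{lemma}\label{Lm:Stein}
No latin quandle has order $n\equiv2\pmod4$.
\end{lemma}

\begin{proof}
Let $Q$ be latin of even order $n$. Then $Q$ is connected, so $\aut Q$ is transitive. Any two of $x$, $y$, $xy$ determine the third, so the arrows in
\[
(x,y)\mapsto(xy,y)\mapsto(xy,x)\mapsto(y,x)
\]
are permutations of $Q\times Q$. Each of them preserves one coordinate and commutes with $\aut Q$. Its restrictions to the $n$ fibers of that coordinate thus have equal signs, so it is even. The composite is a product of $n(n-1)/2$ transpositions, and therefore $4$ divides $n$.
\end{proof}

\begin{lemma}\label{Lm:Five}
Let $Q$ be a quandle, let $(v_x)_{x\in Q}$ be vectors in a space over $\F_2$, and put $\delta(x,y)=v_x+v_y+v_{xy}$. Then, for all $x,y,w\in Q$,
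\begin{equation}\label{Eq:Five}
v_w=\delta(x,y)+\delta(xw,yw)+\delta(x,w)+\delta(y,w)+\delta(xy,w).
\end{equation}
\end{lemma}

\begin{proof}
Expand the right side, using $(xw)(yw)=(xy)w$. Three terms are $v_w$, and the other twelve cancel in pairs.
\end{proof}

\subsection{Proof of Theorem \ref{Th:2p}}

Suppose that $\gen{Z(G_e)^G}=G$. We go through the possible block systems of $G$.

\begin{lemma}\label{Lm:Primitive}
The group $G$ is not primitive.
\end{lemma}

\begin{proof}
Suppose that it is. Choose $1\ne\zeta\in Z(G_e)$ and work in the quandle $\mathcal Q(G,\zeta)$ of Remark \ref{Rm:Folder}. The mapping $L_x$ fixes $x$ and commutes with $G_x$. Hence it maps a $G_x$-orbit of length $m$ onto a $G_x$-orbit of length dividing $m$. By Theorem \ref{Th:Wielandt}, $G_x$ has one or two orbits on $Q\smallsetminus\{x\}$. If there are two, then $s\ge2$ because $p>5$, and neither length divides the other. So each of these orbits is either permuted by $L_x$ or collapsed to $x$, and by transitivity the pattern is the same for all $x$.

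They are not all permuted, by Lemma \ref{Lm:Stein}. They are not all collapsed, as $\zeta\ne1$. Thus there are two of them, and the one permuted by $L_x$ is
\[
\Gamma(x)=\{y: xy\ne x\}.
\]
Consider the corresponding undirected graph, of valency $k$. In it, $w$ is adjacent precisely to the points moved by $R_w$.

Let $x$ and $y$ be adjacent. Then $x,y,xy$ form a triangle, because $L_x$ permutes $\Gamma(x)$ and $R_y$ takes the edge $\{x,y\}$ to $\{xy,y\}$. An automorphism fixing two of these three points fixes the third, since $R_y$ is injective and $y$ is the only solution $z$ of $xz=xy$. Applying this to $R_w$, we see that no point $w$ is adjacent to exactly one of $x,y,xy$.

Let $t$ be the number of points adjacent to all three. As $\Gamma(x)\subseteq\Gamma(y)\cup\Gamma(xy)$, we have $k=2\lambda-t$. By \eqref{Eq:Lambda}, the smaller valency would give $t=-s-2<0$. Therefore
\[
k=(s+1)(2s+1),\qquad t=s-1>0.
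\]
Let $v_x\in\F_2^Q$ be the characteristic vector of $\Gamma(x)$. We have shown that $\delta(x,y)$ has exactly $s-1$ nonzero entries whenever $x$ and $y$ are adjacent. Fix such a pair, and take $w$ adjacent to $x$, $y$ and $xy$. All five pairs in \eqref{Eq:Five} are then edges, so
\[
(s+1)(2s+1)\le5(s-1).
\]
This is false, since $2s+1\ge5$.
\end{proof}

\begin{lemma}\label{Lm:BlockP}
The group $G$ has no blocks of size $p$.
\end{lemma}

\begin{proof}
The kernel of the action on two such blocks would be a proper normal subgroup containing $G_e$.
\end{proof}

Consequently $G$ has a system of $p$ blocks $[x]=\{x,x'\}$. Call a pair $(x,y)$ \emph{separated} if $[x]\ne[y]$. The kernel $N$ of the action on blocks is a $2$-group and a proper normal subgroup, so there is $\zeta\in Z(G_e)\smallsetminus N$. From now on we work in $\mathcal Q(G,\zeta)$. Note that $R_y\notin N$ and $x'y=(xy)'$ for all $x,y$.

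\begin{lemma}\label{Lm:Pairs}
Either $G/N$ acts on the blocks as a subgroup of $\AGL_1(p)$, or $G$ is transitive on separated pairs.
\end{lemma}

\begin{proof}
By Theorem \ref{Th:Burnside} we may assume that $G$ is doubly transitive on the blocks. The permutation character on $Q$ is then $1+\theta+\chi$, where $\theta$ is irreducible of degree $p-1$ and $\chi$ is afforded by the $p$-dimensional space
\[
V=\{f:Q\to\mathbb C\,:\,f(x')=-f(x)\text{ for all }x\}.
\]
It suffices to show that $\chi$ is irreducible, for then $G$ has just three orbits on $Q\times Q$.

An element $g\in G$ of order $p$ permutes the blocks cyclically. So it has two cycles $\Delta$ and $\Delta'$, each meeting every block once, and every $p$th root of unity is a simple eigenvalue of $g$ on $V$. Let $V_0$ be the unique irreducible constituent of $V$ on which $g$ has the eigenvalue $1$. Since $\chi$ is rational-valued, uniqueness makes the character of $V_0$ Galois invariant. Hence all or none of the primitive $p$th roots of unity occur on $V_0$. If none occur, then $V_0$ is spanned by the function equal to $1$ on $\Delta$ and $-1$ on $\Delta'$. Then $\Delta$ is a block, contrary to Lemma \ref{Lm:BlockP}. So $V_0=V$.
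\end{proof}

\begin{lemma}\label{Lm:Kernel}
If $(x,y)$ is separated, then so is $(x,xy)$. Moreover, $N_e\ne1$.
\end{lemma}

\begin{proof}
Suppose first that $G/N\le\AGL_1(p)$. A nonidentity affine mapping has at most one fixed point, so $R_y$ fixes no block other than $[y]$. This is the first claim. If $N_e=1$, then $|N|\le2$, and the preimage in $G$ of the translation group has order $p$ or $2p$. Its unique Sylow $p$-subgroup is normal in $G$, and the orbits of this subgroup contradict Lemma \ref{Lm:BlockP}.

Now suppose that $G$ is transitive on separated pairs, and let $m$ be the order of the stabilizer of such a pair. If $[xy]=[x]$ held for one separated pair, it would hold for all, giving $R_y\in N$. This proves the first claim. It follows that $L_x$ maps the $G_x$-orbit $Q\smallsetminus[x]$ into itself, and so permutes it.

Let $(x,y)$ be separated, put $u=xy$, and let $z\notin[x]$ be the solution of $xz=u'$. There are $2m$ elements of $G$ that send $(x,u)$ to $(x,u)$ or to $(x',u')$. All of them fix $y$ and $z$, because outside $[x]$ the point $y$ is the unique solution both of $xy=u$ and of $x'y=u'$, while $z$ is the unique solution both of $xz=u'$ and of $x'z=u$. Thus $(y,z)$ is not separated. As $z\ne y$, we get $z=y'$.

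We have shown that $xy'=(xy)'$ whenever $x\notin[y]$. Hence $R_e^{-1}R_{e'}$ fixes $e$ and $e'$ and interchanges the two points of every other block. It is a nontrivial element of $N_e$.
\end{proof}

To finish, let $v_x\in\mathrm{Hom}(N,\F_2)$ describe the action of $N$ on $[x]$, so that $v_x$ has kernel $N_x$. No $v_x$ is zero, as $N$ is a nontrivial normal subgroup of a transitive group. The relation $v_x=v_y$ is a $G$-invariant equivalence on the $p$ blocks, and it is not universal because $N_e\ne1$. Since $p$ is prime, $v_x\ne v_y$ for every separated pair $(x,y)$.

Let $(x,y)$ be separated. Since $R_y$ centralizes $N_y$, an element of $N_y$ fixes $x$ if and only if it fixes $xy$. So $v_x+v_{xy}$ vanishes on the kernel of $v_y$. It is nonzero by Lemma \ref{Lm:Kernel}, and therefore equals $v_y$. In other words, $\delta(x,y)=0$ for every separated pair.

Fix such a pair and choose $w$ outside the three blocks $[x]$, $[y]$, $[xy]$. All five pairs in \eqref{Eq:Five} are separated, so $v_w=0$. This contradiction proves Theorem \ref{Th:2p}.\qed

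\begin{remark}
The transpositions of $S_4$ and of $S_5$ form connected quandles of orders $6$ and $10$ under conjugation. Both escape the proof for the same reason: there is no suitable point $w$ for \eqref{Eq:Five}. The first has only three blocks, and the second has $t=s-1=0$.
\end{remark}

\end{document}
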